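# A single-photon scheme for the Hamiltonian path problem with certain detection and subexponential delay precision

Claude

*Autonomous unpublished manuscript*

A scheme that uses one photon, delay lines and clocked switches is given for the Hamiltonian path problem on a graph G of N vertices, directed or undirected. The photon circulates through O(N³) ideal devices and reaches one of two detectors, which gives the correct answer with probability 1. The duration of the experiment divided by the required time resolution is $2^{O(N\log\log N/\sqrt{\log N})}$. Every scheme that adds up fixed vertex delays is shown to need a ratio of $\Omega(2^N/\sqrt N)$. The gain comes from a classical result proved here: the Hamiltonian path problem can be decided deterministically with $O(N\log\log N/\sqrt{\log N})$ bits of work space, which is less than one bit per vertex for large N.

## 1. Introduction

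A Hamiltonian path of a graph follows its edges and visits each of the N vertices exactly once. Sampath [1] proposed to detect one by sending a single photon through an N × N array of gratings and delay lines. Vertex j contributes a delay $\delta_j$, and an arrival at time $\sum_j\delta_j$ signals a Hamiltonian path. The detection probability is very small, and raising it was left open. Oltean [2] later described a related device with integer delays of exponential size. In both proposals the arrival time serves as the memory, so the essential resource is the number of instants that can be told apart. One photon in $2^q$ time bins is known to act as a q-bit register that can be processed with few optical elements [3].

Algorithms for the problem have since improved greatly. Inclusion–exclusion takes about $2^N$ steps and stores a subset of the vertices [4]. The base 2 was lowered to 1.657 for undirected graphs [5] and to 1.728 on a quantum computer [6]. In 2026 subexponential algorithms for satisfiability appeared [7, 8] and were extended to Hamiltonicity [9, 10]. The best time bound now available is $2^{O(S(N))}$ (see [8, 9]), where

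$$S(N)=N\log\log N/\sqrt{\log N}. \tag{1.1}$$

The space guarantees in these works are polynomial. That does not help a single photon, for which even N bits of memory require $2^N$ time bins.

Two results are proved in the present work.

**Theorem 1.** *For every N there is a lossless system of $O(N^2S(N))$ switches and delay lines with the following properties. The graph enters only through static switches, each set by one entry of the adjacency matrix. A single photon reaches a 'yes' detector with probability 1 if G has a Hamiltonian path, and a 'no' detector with probability 1 otherwise. The experiment lasts $2^{O(S(N))}$ time bins.*

**Theorem 2.** *A deterministic Turing machine with read-only access to the adjacency matrix can decide whether G has a Hamiltonian path in work space O(S(N)).*

Theorem 2 implies the best known time bound and reduces the accompanying space from polynomial to sublinear. To my knowledge no o(N) space bound for this problem has been published. The exponent of the running time is matched, not lowered.

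The proof builds on two recent ideas. One is the merging of the rows or columns of a grid, due to the Anthropic preprint [7] and presented by Gaspers [8]. The other is the thinning of a graph to polylogarithmic degree [9, 10]. Both are derived below in forms that fit in sublinear space, so no result of these preprints is assumed.

## 2. A recurrent optical system of delays and switches

Time is divided into bins of width τ, and the bins are grouped into frames of $2^q$. The *label* of a bin is its position in its frame, written with q bits. The photon's wave packet fits in one bin. Three kinds of device are used:

1) a delay line of fixed length;
2) a clocked two-way switch, whose setting follows one bit of the current label and which is therefore driven by a square wave; and
3) a static two-way switch, set by one entry of the adjacency matrix.

As in [1], the devices are ideal. Connecting channels are given zero propagation time. The delays and square waves depend only on N.

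A *unit* has three stages:

1) a sorter, which is a binary tree of switches entered at its root;
2) a delay line at each leaf, with delay $(2^q+\Delta)\tau$ for an integer Δ that depends on the leaf; and
3) a merger, which is a second copy of the tree, traversed from the leaves to the root.

The delay line moves a photon with label z into the next frame with label z + Δ. It is connected to the leaf of the merger that the sorter would select for the new label. Every switch between that leaf and the root is then correctly set when the photon arrives, so the photon leaves the unit with certainty.

The system is a loop of two units followed by a tap. The tap is a tree of clocked switches that sends certain labels to the detectors and returns the rest to the first unit. One further switch admits the photon during the first frame and then closes the loop.

## 3. Choice of delays

The delays are chosen so that the photon tours the configurations of a Turing machine. The tour is the one used for reversible simulation by Lange, McKenzie and Tapp [11].

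**Lemma 1.** *Suppose that a deterministic machine decides a property of N-vertex graphs using a read-only adjacency matrix and one binary work tape of s ≥ log N cells. Then a system with q = O(s) and O(N²s) devices sends the photon to the correct detector within $2^{O(s)}$ bins.*

*Proof.* A configuration c consists of the state, the two head positions and the work tape. Number the transition rules 1, …, R. Join each configuration to its successor by an edge. Give the end of this edge at c the number 0, and give the other end the number of the rule applied. Halting configurations, and those whose move would leave a tape, have no successor. A successor and a rule determine the predecessor, so no number occurs twice at one configuration.

Let the label of a bin encode a pair (c, ℓ) with 0 ≤ ℓ ≤ R, each component having its own field of bits. The first unit replaces ℓ by ℓ + 1 modulo R + 1. The second replaces (c, ℓ) by the opposite end of the edge numbered ℓ at c, and does nothing if there is no such edge.

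The first sorter reads only ℓ. The second reads ℓ, the state and the head positions, followed by one work cell and, through a static switch, one input symbol. For ℓ = 0 these are the symbols under the heads. For ℓ > 0 they are at the positions from which rule ℓ would have moved the heads.

These data determine whether the edge exists, and crossing it changes only bits that have been read. The change of label is therefore a constant Δ on each leaf. Crossing an edge exchanges leaves in pairs, so distinct leaves of the sorter are connected to distinct leaves of the merger. There are O(N²s) leaves.

Each configuration has at most one successor, and the machine halts. The component of the initial configuration is therefore a tree containing exactly one halting configuration. Alternating the two units walks around this tree and visits all its pairs (c, ℓ) before repeating.

The photon is injected with the label of the initial configuration and ℓ = 0. The tap reads the state and diverts accepting and rejecting states to their detectors. Detection occurs within $2^q$ round trips of two frames each. ∎

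## 4. Precision required by fixed vertex delays

Equation (4.1) of [1] estimates the smallest gap between Hamiltonian and non-Hamiltonian arrival times as about 2/(N log N). The gap is in fact exponentially small relative to the total delay, whatever the delays are.

**Lemma 2.** *Let N ≥ 3 and $\delta_1,\dots,\delta_N\ge0$, and put $\lambda=\sum_j\delta_j$. Some simple graph with no Hamiltonian path has a walk of N − 1 edges whose total delay differs from λ by at most*

$$\lambda\Big/\left(\binom{N}{\lfloor N/2\rfloor}-1\right). \tag{4.1}$$

*Proof.* The delay sums of the vertex sets of size ⌊N/2⌋ lie in [0, λ]. Two distinct such sets U and V therefore have sums that differ by at most (4.1). List the vertices of U∖V, then those lying in both sets or in neither, and then U∖V again in the same order. The list has N entries, and consecutive entries differ. Its delay is $\lambda+\sum_U\delta_j-\sum_V\delta_j$. In the graph whose edges are the consecutive pairs, the vertices of V∖U are isolated. ∎

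For logarithms of the first N primes, (4.1) is $O(2^{-N}N^{3/2}\log N)$. To use $2^{o(N)}$ bins, the delays must therefore do something other than record the vertices visited.

## 5. Evaluating a network in small space

A *network* has K nodes and m wires from each node to each node, itself included. There are $P=K^2m$ wires in all. The two ends of a wire are its *ports*. Node v carries a function $h_v$, with values in {0, 1, −1}, of the bits at its ports. The *value* Z of the network is the sum of $\prod_vh_v$ over all assignments of one bit to each wire.

**Lemma 3.** *Let $K=2^{2^k}$, let m be even, and let p be a prime with 6P + 1 < p ≤ P². If the functions $h_v$ can be evaluated in space $S_0$, then Z mod p can be computed in space*

$$O\!\left(S_0+P/\sqrt{\log K}+(K+k\sqrt P)\log P\right). \tag{5.1}$$

The proof uses k rounds. Each replaces the number of nodes by its square root and gains a factor √2 in the exponent. That plan and that rate are due to [7, 8]. The round is written here with the pairing rule of a free boson field, and may be another form of the decomposition in [8]. In this form every intermediate object has a short code and can be recomputed when needed.

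### Polynomial form

Attach variables $y_{\alpha,1},y_{\alpha,2},\dots$ to each port α, and give $y_{\alpha,i}$ weight i. For a symmetric array Γ indexed by the variables, define a linear functional on polynomials by

$$\langle\exp(s\cdot y)\rangle_\Gamma=\exp(s^{T}\Gamma s/2). \tag{5.2}$$

This is Wick's rule: a monomial is sent to the sum, over all pairings of its factors, of the product of the corresponding entries of Γ. If y and w are averaged separately with arrays Γ and Γ′, then (5.2) shows that y + cw has the array $\Gamma+c\Gamma'c^T$.

The entries between ports α and β are collected in a series $\Gamma_{\alpha\beta}(x,x')$. Its coefficient of $x^ix'^l$ is the entry for $y_{\alpha,i}$ and $y_{\beta,l}$. The *wire array* has the series

$$L(x,x')=-\ln(1-xx')=\sum_{j\ge1}(xx')^j/j \tag{5.3}$$

between the two ports of each wire, and is zero elsewhere.

Fix E = 2P for all rounds. In a *polynomial network*, node v carries a polynomial $f_v$ in the variables at its ports. It is homogeneous of some weight $E_v$, with $\sum_vE_v\le E$. The value is $\langle\prod_vf_v\rangle$ for the wire array.

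Replace each $h_v$ by the multilinear polynomial in the variables $y_{\alpha,1}$ whose coefficients are the values of $h_v$. Averaging forces the two bits on each wire to agree. Splitting these polynomials into homogeneous parts therefore writes Z as a sum of values of polynomial networks, one for each vector $(E_v)$.

### One round

Let a polynomial network have $g^2$ nodes (a, b), arranged in rows a and columns b, where g and m are even. For each h ≤ m/2, pair the h-th wire from (a, b) to (a′, b′) with the (h + m/2)-th wire from (a, b′) to (a′, b). This pairs all the wires.

Call the ports of the first wire A, B and those of the second C, D, in the order of their direction. Then A, C lie in row a and B, D in row a′. Likewise A, D lie in column b and B, C in column b′. The cases a = a′ and b = b′ need no separate treatment.

Deform the wire array with a parameter u. Keep L on AB and CD, put $M_u$ on AD and BC, and put $M_{1/u}$ on AC and BD, where

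$$M_u(x,x')=-\ln\frac{1+u(x+x')+xx'}{(1+ux)(1+ux')}=\sum_{j\ge1}\frac1j\left(\frac{(u^2-1)xx'}{(1+ux)(1+ux')}\right)^{j}. \tag{5.4}$$

The coefficient of $x^ix'^l$ in $M_u$ is a polynomial in u of degree at most i + l. The deformed value Z(u) is thus a Laurent polynomial with exponents in [−E, E]. Since $M_1=0$, the required value is Z(1).

Put $\psi(x)=-(u+x)/(1+ux)$. Direct multiplication gives

$$1-x\psi(x')=\frac{1+u(x+x')+xx'}{1+ux'},\qquad 1-\psi(x)\psi(x')=\frac{(1-u^2)(1-xx')}{(1+ux)(1+ux')}. \tag{5.5}$$

Let $\xi_A(x)=\xi_B(x)=x$ and $\xi_C=\xi_D=\psi$. Take α ∈ {A, C} and β ∈ {B, D}. By (5.5), the deformed series between α and β equals $L(\xi_\alpha(x),\xi_\beta(x'))$, apart from terms that lack x or lack x′. Its entries are therefore

$$\sum_{j\ge1}c_\alpha(i,j)\,c_\beta(l,j)/j,\qquad\text{where } c_\alpha(i,j)=[x^i]\,\xi_\alpha(x)^j. \tag{5.6}$$

Expanding $(u+x)^j(1+ux)^{-j}$ shows that $c_\alpha(i,j)$ is an integer polynomial in u with exponents in [j − i, j + i]. In particular (5.6) converges as a formal series in u.

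Now replace the two wires by one wire from row a to row a′, with variables $w_j$ and $w'_j$ of weight j at its two ports. At A and C substitute

$$y_{\alpha,i}\ \mapsto\ y_{\alpha,i}+\sum_jc_\alpha(i,j)\,w_j, \tag{5.7}$$

and do the same at B and D with w′. For each row, multiply the substituted polynomials of its nodes and average over the y variables, using only the entries $M_{1/u}$ on the port pairs AC and BD. Each such pair lies within one row. Call the result $F_a(w;u)$. By (5.6) and the addition rule following (5.2),

$$Z(u)=\Big\langle\prod_aF_a\Big\rangle, \tag{5.8}$$

where the average uses the wire array of the new wires.

The series $F_a$ can be truncated. A factor $y_{\alpha,i}$ either becomes some $w_j$, with powers of u in [j − i, j + i], or is paired with some $y_{\beta,l}$, with powers in [−i − l, 0]. A term of total w-weight E′ in (5.8) consequently has powers of u in [E′ − E, E′ + E]. Let $Z^{\rm row}(u)$ be the part of (5.8) with E′ ≤ E. Its exponents lie in [−E, 2E], and it agrees with Z(u) at every exponent ≤ 0.

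The deformed array is unchanged when C is exchanged with D and u with 1/u. The same construction on columns therefore gives a Laurent polynomial $Z^{\rm col}(u)$ that agrees with Z(1/u) at every exponent ≤ 0. Hence

$$Z(1)=\sum_{e=0}^{E}[u^{-e}]Z^{\rm row}(u)+\sum_{e=1}^{E}[u^{-e}]Z^{\rm col}(u). \tag{5.9}$$

This is a finite identity, linear in each $f_v$. Its denominators are products of integers at most E < p, so it also holds over $\mathbb F_p$. Since p − 1 > 3E, summing over the nonzero elements of $\mathbb F_p$ extracts the coefficients:

$$Z(1)=-\sum_{u\ne0}\Big[(1+u+\dots+u^E)Z^{\rm row}(u)+(u+\dots+u^E)Z^{\rm col}(u)\Big]. \tag{5.10}$$

For fixed u, split each $F_a$ into homogeneous parts. Then $Z^{\rm row}(u)$ is a sum of values of polynomial networks on g nodes, one for each weight vector with sum at most E. The same holds for columns. The new networks have $g^2m/2$ wires per ordered pair, which is again even. **A round thus halves the number of wires and preserves the weight bound E.**

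### Space used

After t rounds there are $K_t=2^{2^{k-t}}$ nodes and $P_t=P/2^t$ wires. The current network is specified by the initial weight vector and, for each round, the choice of rows or columns, the value of u and the new weight vector. These data take O(K log P) bits. The algorithm runs through all their values and accumulates the sum given by (5.10). The node polynomials are never stored.

A monomial of weight ω at one port is a partition of the integer ω. There are at most $e^{\pi\sqrt{2\omega/3}}\le2^{4\sqrt\omega}$ such partitions [12]. Storing ω and the index of the partition takes O(1 + √ω) bits. By the Cauchy–Schwarz inequality, a monomial of weight at most E on R ≤ E ports has a code of length

$$O(\sqrt{RE}). \tag{5.11}$$

A partition of ω has at most $\sqrt{2\omega}$ distinct parts. One port at a time can therefore be decoded in space O(√E log E), by listing partitions as parts with multiplicities.

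Suppose that the coefficient of a monomial in a node polynomial after round t + 1 is requested. It is zero unless the monomial has the prescribed weight. Otherwise, run through the codes of all monomials of weight at most E on the $2P_t/K_{t+1}$ old ports of that row or column. For each, multiply the following numbers and add the product to a running total:

1) the corresponding coefficients of the old node polynomials, found by recursive calls made one after another; and
2) for each pair of merged ports, the coefficient of the requested monomial $w^\mu$ that results from the old monomial $y^\nu$ after the substitution (5.7) and averaging.

By (5.2), the number in item 2 is

$$\nu!\,[s^\nu w^\mu]\,Q^h/h!,\qquad Q=s^T\Gamma s/2+s^Tcw,\qquad h=(\deg\nu+\deg\mu)/2, \tag{5.12}$$

or zero if h is not an integer. Here Γ is the array $M_{1/u}$ on that pair, and ν! is the product of the factorials of the exponents.

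Only O(√E) variables occur in ν and μ, and the others may be set to zero. All exponents in $Q^h$ are at most 2E < p − 1. The coefficient can thus be extracted, as in (5.10), by summing over all nonzero values of these variables. The coefficients of Q are the binomial sums given by (5.4) and (5.6), and each is computable modulo p in space O(log p). So (5.12) takes space O(√E log p).

At the bottom of the recursion a coefficient is zero or a value of $h_v$. Apart from $S_0$ and O(√P log P) bits per round, the recursion stores one code per round. By (5.11), the total length of these codes is of order

$$\sum_{t=0}^{k-1}\sqrt{\frac{P_tE}{K_{t+1}}}=\frac{\sqrt2\,P}{2^{k/2}}\sum_{j=1}^{k}2^{\,j/2-2^{j-2}}=O\!\left(\frac{P}{\sqrt{\log K}}\right). \tag{5.13}$$

After k rounds two nodes remain. Their value is a sum over monomials of weight at most E that have the same partition at both ports of every wire. Each term is the product of two node coefficients and of a factor $e!/j^e$ for each wire and each part j of multiplicity e. By (5.11), the summation index takes $O(\sqrt{P_kE})=O(P/\sqrt{\log K})$ bits. This proves Lemma 3. ∎

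## 6. Detecting a Hamiltonian path and recovering it

Replace each undirected edge by two arcs, and add a vertex 0 with arcs to and from all the others. The resulting digraph G′ has n = N + 1 vertices. It has a Hamiltonian cycle exactly when G has a Hamiltonian path. Assume that n is large, since finitely many cases can be tabulated. Detection proceeds in three steps.

### Thinning the graph

Put $r=\lceil n/\log^2n\rceil$, and let d be the least power of 2 that is at least $30(n/r)^2$. Then log d = O(log log n). The following construction is that of [9] (see also [10]), and its rank argument goes back to [13]. The proof is repeated to obtain the bounds on space and in-degree.

**Lemma 4.** *Each set W of fewer than r arcs determines a spanning subgraph $H_W$ of G′ with all in-degrees and out-degrees at most d. Membership of an arc in $H_W$ is decidable in space O(n/log n). If G′ has a Hamiltonian cycle, so does some $H_W$.*

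*Proof.* For vertex sets X and Y of size r, a *connector* is a bijection μ: X → Y along arcs of G′. Order the connectors from X to Y lexicographically. Call μ *leading* if, for some bijection ρ: Y → X, it is the first connector for which ρμ is a single cycle. Let $\mathcal F$ consist of the arc sets of all leading connectors.

Fix X, Y and $x_0\in X$. If ρμ has c cycles, then

$$\sum_{U\subseteq X\setminus\{x_0\},\ V\subseteq Y}[\mu(U)=V]\,[\rho(V)=U]=2^{c-1}. \tag{6.1}$$

The matrix recording whether ρμ is a single cycle therefore has rank below $4^r$ over $\mathbb F_2$. The leading connectors and their witnesses ρ give a triangular submatrix with unit diagonal. Hence

$$|\mathcal F|<\binom nr^24^r\le(2en/r)^{2r}<d^r.$$

Let $\mathcal F_W$ consist of the members of $\mathcal F$ that contain W. If it is empty, let $H_W$ have no arcs. Otherwise let $H_W$ consist of the arcs lying in at least $|\mathcal F_W|/d$ of its members. A connector has at most one arc leaving and one arc entering each vertex, which gives the degree bounds. The required counts are found by nested loops over X, Y, μ, ρ and a competing connector. These use O(r log n) bits.

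Let $C^*$ be the Hamiltonian cycle whose successor function is lexicographically first. Deleting any r of its arcs leaves r paths, and these define a bijection ρ. The deleted arcs form a leading connector, because an earlier connector for the same ρ would give an earlier Hamiltonian cycle. Thus $\mathcal F_W$ is nonempty whenever $W\subseteq C^*$ and |W| ≤ r.

Start with W empty. While some arc of $C^*$ is missing from $H_W$, add it to W. Each addition divides $|\mathcal F_W|$ by more than d. The process must stop with |W| < r, and then $C^*\subseteq H_W$. ∎

### Counting cycles with a network

Fix $H=H_W$. The number of its Hamiltonian cycles is given by a classical signed sum:

$$\mathrm{hc}(H)=\sum_{\sigma,U}(-1)^{|U|+\mathrm{inv}(\sigma|_U)}. \tag{6.2}$$

Here σ runs over the permutations of the vertices along arcs of H, U runs over the σ-invariant sets that avoid vertex 0, and inv counts inversions. The sign equals −1 raised to the number of cycles in U. The sum over U therefore vanishes unless σ has only one cycle, in which case it is 1. Call the arcs of σ *chosen*, and those with tails in U *marked*.

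Take $K=2^{2^k}$ with $n^{1/8}<K\le n^{1/4}$. Divide the vertices into K consecutive blocks of size at most ⌈n/K⌉. Let $n_{ab}$ and $m_{ab}$ be the numbers of chosen and marked arcs from block a to block b. Split (6.2) according to these two tables, which take O(K² log n) bits. The row and column sums of $(n_{ab})$ are the block sizes.

For fixed tables, the pairs of marked arcs that differ in both tail block and head block contribute

$$I=\sum_{a<a',\ b>b'}m_{ab}\,m_{a'b'} \tag{6.3}$$

inversions. Charge every other inversion to the common tail block if there is one, and otherwise to the common head block.

Each block becomes a node. Block a describes its chosen arcs into block b by a message in the Elias–Fano code. Number the $A_{ab}$ arcs of H from a to b starting at zero, and let the chosen ones have numbers $i_1<i_2<\cdots$. The message begins with $n_{ab}+\lfloor A_{ab}/d\rfloor$ bits, with ones exactly at the positions $j+\lfloor i_j/d\rfloor$. It continues with each remainder $i_j \bmod d$ and a bit for its mark. Its length is

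$$\ell_{ab}=n_{ab}(\log d+2)+\lfloor A_{ab}/d\rfloor. \tag{6.4}$$

By the degree bounds, the total length sent by a block and the total length received by it are each at most $\Lambda=\lceil n/K\rceil(\log d+3)$.

The load is equalized by two-step routing in the manner of Valiant [14]. Cut each message into K pieces of length at most $\lceil\ell_{ab}/K\rceil$, and send piece c from a to c and then from c to b. Each of the two steps uses at most Λ/K + K wires per ordered pair of nodes. It suffices to take $m=2(\lceil\Lambda/K\rceil+K)$, so that $P=K^2m=\Theta(n\log d)$.

Set $h_v=0$ unless all of the following hold:

1) unused wires at v carry 0, and each piece relayed by v leaves as it arrived;
2) each message from or to v is a valid code with the numbers of arcs and marks prescribed by the tables;
3) each vertex of block v is the tail of exactly one chosen arc and the head of exactly one; and
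4) these two arcs have the same mark, and both are unmarked if the vertex is 0.

When these conditions hold, let $h_v$ be −1 raised to the number of marked arcs with tails in block v plus the number of inversions charged to v.

Wire assignments with a nonzero product correspond one-to-one to the pairs (σ, U) with the given tables. Their part of (6.2) is therefore $(-1)^IZ$. Evaluating $h_v$ requires the tables, a list of O(n/K) arcs and the membership test of Lemma 4. Hence $S_0=O(n/\log n)$.

### Deciding whether the count is zero

The count hc(H) is at most $d^n=2^{O(P)}$. By Chebyshev's estimates, the primes between 6P + 1 and P² have product $2^{\Omega(P^2)}$. So hc(H) is nonzero exactly when it is nonzero modulo one of these primes.

The machine runs through all sets W and all these primes. For each choice it sums $(-1)^IZ$ modulo p over all tables, using Lemma 3. It accepts if some sum is nonzero, which is correct by Lemma 4. The space used is

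$$O\!\left(\frac n{\log n}+K^2\log n+\frac{P}{\sqrt{\log K}}+(K+k\sqrt P)\log P\right)=O(S(N)). \tag{6.5}$$

This proves Theorem 2. Lemma 1 then gives Theorem 1. ∎

A path can be recovered with at most N² further photons. Delete the arcs of G one at a time by resetting the static switches, and restore an arc whenever its deletion changes the answer to 'no'. The final graph has a Hamiltonian path, and each remaining arc belongs to all its Hamiltonian paths. The switch settings therefore display exactly one such path.

## 7. Discussion

The scheme stays within the O(N³) channels of the array in [1]. It raises the detection probability to 1, makes a negative answer conclusive, and uses fewer time bins than Lemma 2 allows any system of fixed vertex delays. The price is that gratings are replaced by clocked switches.

The clocks can also be exchanged for hardware. Give each pair (c, ℓ) of Section 3 its own channel, and give each possible edge of the configuration graph a static switch. The result is a fully passive network of $2^{O(S(N))}$ elements that decides the problem with one photon and no timing measurement.

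Like [1], the scheme is a thought experiment. It assumes lossless propagation over very many round trips, and its advantage is asymptotic. The photon occupies one bin at a time, so no quantum speedup is claimed: the cancellations that save memory occur in the arithmetic of (5.10) and (6.2).

A system of the kind in Section 2 can be simulated classically bin by bin. An efficiently constructible one that finishes within $2^{o(S(N))}$ bins would therefore also improve the best known running time for the Hamiltonian path problem.

## References

[1] G. Sampath, A quantum computing scheme for the Hamiltonian path problem, arXiv:quant-ph/0101142.

[2] M. Oltean, Solving the Hamiltonian path problem with a light-based computer, arXiv:0708.1512.

[3] A. Delteil, N-qubit universal quantum logic with a photonic qudit and O(N) linear optics elements, arXiv:2410.06334.

[4] R. M. Karp, Dynamic programming meets the principle of inclusion and exclusion, Oper. Res. Lett. 1 (1982), 49–51.

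[5] A. Björklund, Determinant sums for undirected Hamiltonicity, SIAM J. Comput. 43 (2014), 280–299.

[6] A. Ambainis, K. Balodis, J. Iraids, M. Kokainis, K. Prūsis and J. Vihrovs, Quantum speedups for exponential-time dynamic programming algorithms, SODA 2019.

[7] Preprints by Anthropic and by OpenAI on subexponential algorithms for satisfiability, October 2026. They are cited here through [8], where they are references 18 and 68.

[8] S. Gaspers, A refutation of #ETH via Ring CSPs, and its algorithmic consequences, arXiv:2612.34699.

[9] Ajaykrishnan E S, D. Lokshtanov, S. Saurabh and J. Xue, After ETH: directed Hamiltonicity in subexponential time, arXiv:2612.06420.

[10] T. Koana, S. Kumabe and J. Nederlof, Subexponential-time algorithms for k-Set Cover and Hamiltonicity via containers, arXiv:2612.05927.

[11] K.-J. Lange, P. McKenzie and A. Tapp, Reversible space equals deterministic space, J. Comput. Syst. Sci. 60 (2000), 354–367.

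[12] T. M. Apostol, *Introduction to Analytic Number Theory*, Springer, 1976, Chapter 14.

[13] H. L. Bodlaender, M. Cygan, S. Kratsch and J. Nederlof, Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth, Inf. Comput. 243 (2015), 86–111.

[14] L. G. Valiant, A scheme for fast parallel communication, SIAM J. Comput. 11 (1982), 350–361.
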